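\documentclass[a4paper]{amsart}
\usepackage{amssymb,amscd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
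\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[Surfaces mapping to moduli: a short proof]{A short proof of the
  Kebekus--Kov\'acs structure theorem for families over surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Kebekus and Kov\'acs showed that if a surface not of log general type
  carries a non-isotrivial family of canonically polarized manifolds, then
  every log minimal model program of the surface ends in a fibration over a
  curve, and this fibration factors the moduli map. We derive their theorem
  from the existence of Viehweg--Zuo sheaves and a single degree inequality
  for pluri-log forms. The inequality is proved by factoring a binary form,
  computing the degree of a Wronskian, and intersecting sections of a fibered
  surface. No extension theorem, theory of semistable sheaves, or criterion
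  for uniruledness is required.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Let $f^\circ: X^\circ \to S^\circ$ be a smooth projective family of
canonically polarized varieties over a quasi-projective manifold, and let
$\mu: S^\circ \to M$ be its map to the coarse moduli space. The variation
$\Var(f^\circ)$ is the dimension of the image of $\mu$. Viehweg conjectured
that $S^\circ$ is of log general type whenever the variation is maximal. For
surfaces, Kebekus and Kov\'acs proved this in \cite{KK08}, using the work of
Keel and McKernan on rational curves. In \cite{KK07}, see also \cite{KK10},
they went on to relate $\mu$ to the minimal model program of the base.

The difficulty in their theorem is to exclude two outcomes of the program: a
log Fano pair of Picard number one, and a pair with numerically trivial log
canonical divisor. In \cite{KK07}, the first is excluded by an extension
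theorem for pluri-log forms and Bogomolov--Sommese vanishing. The second
requires in addition an index-one cover, two uniruledness criteria, a further
minimal model program, and a study of the boundary. Later results cover these
cases in any dimension, see \cite{Loh11, Taj16}. The quickest route known to us
is to quote the orbifold form of Ou's generic nefness theorem \cite{Ou17},
which builds on the work of Campana and P\u{a}un \cite{CP15} and excludes both
outcomes at once. That route rests on the theory of semistable sheaves and
their tensor powers, on an algebraicity theorem for foliations, and on
positivity theorems for relative log canonical divisors.

We show that on a surface each of these three ingredients can be replaced by a
short direct argument. The resulting proof shares two inputs with \cite{KK07}:
the theorem of Viehweg and Zuo, and the minimal model theory of log surfaces.
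They are stated as Facts~\ref{fact:VZ} and \ref{fact:MMP}. Apart from these, we
use only textbook material and the basic properties of the moduli space.

\subsection{Main results}

Our goal is the following statement, \cite[Thm.~1.1]{KK07}.

\begin{thm}[Kebekus--Kov\'acs]\label{thm:main}
  Let $S$ be a smooth projective surface, $D \subset S$ a reduced simple normal
  crossing divisor, and $S^\circ := S \setminus D$. Suppose that $f^\circ:
  X^\circ \to S^\circ$ is a smooth projective family of canonically polarized
  varieties with $\Var(f^\circ) > 0$. Then $\kappa(S^\circ) \neq 0$.

  If $\kappa(S^\circ) < 2$, then every run of the minimal model program for
  $(S,D)$ ends with a Mori or Iitaka fibration over a curve $B$. The map $\mu$
  factors through the induced morphism $S^\circ \to B$, and $\Var(f^\circ)=1$.
  Moreover, there is a dense open set $V \subset B$ with the following
  property.
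  \begin{enumerate}
  \item If $\kappa(S^\circ) = -\infty$, then $S^\circ$ has an open subset $U$,
    isomorphic over $V$ to $V \times \bA^1$, on which the family is pulled back
    from $V$.
  \item If $\kappa(S^\circ) = 1$ and $U \subset S^\circ$ is the preimage of
    $V$, then there is a commutative square with finite \'etale horizontal
    arrows,
    $$
    \begin{CD}
      \wt U @>{\gamma}>> U \\
      @V{\wt\pi}VV @VV{\pi}V \\
      \wt V @>>> V,
    \end{CD}
    $$
    such that $X^\circ \times_{S^\circ} \wt U$ is pulled back from $\wt V$.
    Either $\pi$ and $\wt\pi$ are smooth elliptic fibrations, or $\wt V = V$
    and both are smooth algebraic $\bC^*$-bundles.
  \end{enumerate}
\end{thm}

\begin{rem}\label{rem:cartesian}
  The square is called Cartesian in \cite{KK07}. The construction given there
  yields a commutative square, and the word has to be read in that sense,
  because $\wt U = U \times_V \wt V$ cannot be achieved in general.

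  To see this, take a non-isotrivial smooth family $X_0 \to V$ of genus two
  curves, with hyperelliptic involution $\iota$. Let $G$ be $\bC^*$ or an
  elliptic curve, and $t$ a translation of order two. The family $(X_0 \times
  G)/(\iota,t) \to V \times (G/t)$ has a base with $\kappa = 1$. It has
  non-trivial monodromy on every dense open subset of every curve $\{v\} \times
  (G/t)$, so $\gamma$ cannot be an isomorphism on fibers.
\end{rem}

Both unwanted outcomes of the minimal model program are excluded by the next
theorem. It also follows from \cite{Ou17} and the semistability of tensor
products. Our contribution is the elementary proof.

\begin{thm}[Degree of pluri-log forms]\label{thm:degree}
  Let $(Z,\Delta)$ be a projective log canonical surface pair, with $\Delta$
  reduced and $-(K_Z+\Delta)$ nef. Let $H$ be a very ample divisor and $n \geq
  1$. Then every non-zero rational section $\alpha$ of $\Sym^{[n]}
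  \Omega^1_Z(\log \Delta)$ satisfies $\Div(\alpha) \cdot H \leq 0$.
\end{thm}

\subsection{Conventions and notation}

The ground field is $\bC$, and our terminology for pairs is that of
\cite{KM98}. A \emph{fibration} of a projective surface is a morphism with
connected fibers onto a smooth curve. A curve is \emph{vertical} if it lies in
a fiber, and \emph{horizontal} otherwise. A \emph{$\bC^*$-bundle} is a morphism
that is a product with $\bC^*$, \'etale locally on the base. Square brackets
denote reflexive hulls.

\begin{notation}
  Let $s$ be a non-zero rational section of a reflexive sheaf on a normal
  surface. For a prime divisor $P$, write $s$ in a frame at the generic point
  of $P$, and let $\ord_P(s)$ be the least order of a coefficient. Set $\Div(s)
  := \sum_P \ord_P(s) P$. Multiplying $s$ by a rational function $a$ adds
  $\Div(a)$ to this divisor.
\end{notation}

\begin{notation}
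  A \emph{foliation} on a normal surface $Z$ is a saturated subsheaf $\sF
  \subset T_Z$ of rank one. It is generically spanned by a rational vector
  field $\xi$, and we set $K_\sF := -\Div(\xi)$. Outside a finite set, $Z$ is
  smooth and $\sF \simeq \sO_Z(-K_\sF)$ is a subbundle; there we call $\sF$
  \emph{regular}. For a $\bQ$-divisor $\Theta$, we write $\Theta = \Theta^\inv
  + \Theta^\tr$, where the components of $\Theta^\inv$ are tangent to $\sF$ and
  those of $\Theta^\tr$ are generically transverse to it.
\end{notation}

\subsection{Outline of proof, outline of paper}

A pluri-log form on a surface is a binary form, so it splits into linear
factors over a finite extension of the function field. If
Theorem~\ref{thm:degree} fails, one factor has positive degree. This factor
descends to the surface and defines a foliation whose canonical divisor has
negative degree. A Wronskian then vanishes for degree reasons, which makes the
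foliation a pencil of curves. After a base change, a hyperplane section of the
surface becomes a section of the pencil, and its self-intersection turns out to
be too large.

Section~\ref{sec:fol} treats foliations, and Section~\ref{sec:forms} proves
Theorem~\ref{thm:degree}. Section~\ref{sec:unwind} constructs the cover
$\gamma$. Theorem~\ref{thm:main} is deduced in
Sections~\ref{sec:setup}--\ref{sec:k1}.

\subsection{Acknowledgments}

The overall plan, which is to produce a foliation, integrate it, and bound its
canonical degree, goes back to Miyaoka \cite{Miy87}. We follow the form it
takes in \cite{CP15, Ou17}. Proposition~\ref{prop:fol} is a special case of
\cite[Thm.~2.1]{CP15}, and the perturbation of the boundary in
Section~\ref{sec:forms} is the one used by Ou.

The Wronskian of Lemma~\ref{lem:wronski} defines Pereira's extactic divisor
\cite{Per01}. Computing its degree takes the place of the algebraicity
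arguments of Bost \cite{Bos01} and Bogomolov--McQuillan \cite{BM16}. The idea
of turning a curve into a section comes from \cite{BM16}, see also
\cite[Sect.~4]{KST07}. For fibers of positive genus, Lemma~\ref{lem:sections}
is classical, cf.~\cite{Ara71}. Splitting a symmetric differential on a cover
and descending a destabilizing subsheaf by its uniqueness are standard devices.
Lemma~\ref{lem:unwind} is a shortened version of \cite[Sect.~5]{KK07}. All
these steps are proved below.

\part{TECHNIQUES}

\section{Foliations on log canonical surfaces}\label{sec:fol}

The purpose of this section is to bound the canonical degree of a foliation
from below.

\begin{prop}\label{prop:fol}
  Let $(Z,\Theta)$ be a projective log canonical surface pair, with $\Theta$ an
  effective $\bQ$-divisor and $K_Z+\Theta$ nef. If $\sF$ is a foliation on $Z$
  and $H$ a very ample divisor, then $(K_\sF + \Theta^\tr) \cdot H \geq 0$.
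\end{prop}

The proof uses two lemmas. One produces a fibration, and the other bounds the
self-intersection of its sections.

\subsection{First integrals}

\begin{lem}\label{lem:wronski}
  Let $Z$ be a normal projective surface, $H$ a very ample divisor, and $\sF$
  the foliation spanned by a rational vector field $\xi$. If $K_\sF \cdot H <
  0$, then there is a non-constant function $\phi \in \bC(Z)$ with
  $\xi(\phi)=0$.
\end{lem}

\begin{proof}
  Let $u_1, \dots, u_k$ be a basis of $H^0(Z, \sO_Z(mH)) \subset \bC(Z)$, and
  set
  $$
  W := \det \bigl( \xi^{i-1}(u_j) \bigr)_{1 \leq i,j \leq k} \in \bC(Z).
  $$
  For $a, b \in \bC(Z)^*$, the operator $u \mapsto (a\xi)^i(bu)$ equals $a^i b
  \, \xi^i$ plus a $\bC(Z)$-linear combination of lower powers of $\xi$.
  Replacing $\xi$ by $a\xi$ and each $u_j$ by $bu_j$ therefore multiplies $W$
  by $a^{\binom k2} b^k$.

  At the generic point of a prime divisor, take for $a$ and $b$ local equations
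  of $K_\sF$ and $mH$. Then $a\xi$ and the $bu_j$ are regular there, and so is
  $a^{\binom k2} b^k W$. If $W \neq 0$, it follows that $\Div(W) + \binom k2
  K_\sF + kmH$ is effective, whence
  $$
  \tfrac{k-1}{2} \, K_\sF \cdot H + mH^2 \geq 0.
  $$
  This fails for large $m$, since $k$ grows quadratically in $m$. For such $m$
  we have $W=0$. By the Wronskian criterion \cite[Lem.~1.12]{PS03}, the $u_j$
  are then linearly dependent over the field $\ker \xi \subset \bC(Z)$. They
  are independent over $\bC$, so $\ker \xi \neq \bC$.
\end{proof}

\subsection{Sections of fibered surfaces}

\begin{lem}\label{lem:sections}
  Let $h: T \to B$ be a fibration of a smooth projective surface, with general
  fiber of genus $p$. Let $\Sigma, P_1, \dots, P_r$ be distinct sections, where
  $r \geq 0$, and let $\theta_i \in [0,1]$ be numbers with $2p-2+\sum \theta_i
  \geq 0$. Assume that the normal bundle $N_\Sigma$ has a non-zero global
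  section. Then
  $$
  \Sigma^2 \leq \sum \theta_i \, P_i \cdot \Sigma.
  $$
\end{lem}

\begin{proof}
  \emph{Case $p \geq 1$.} It suffices to show that $\Sigma^2 \leq 0$. Push
  forward the sequence $0 \to \sO_T \to \sO_T(\Sigma) \to N_\Sigma \to 0$. A
  point on a curve of positive genus does not move in a linear system, so
  $h_*\sO_T \to h_*\sO_T(\Sigma)$ is generically an isomorphism. The line
  bundle $h_*N_\Sigma$ therefore injects into $R^1h_*\sO_T$, and the Leray
  sequence gives
  $$
  h^1(T,\sO_T) = h^1(B,\sO_B) + h^0(B, R^1h_*\sO_T) > h^1(B,\sO_B).
  $$
  If $\Sigma^2 > 0$, then $\Sigma$ is nef and big, so $H^1(T,\sO_T(-\Sigma)) =
  0$ by Ramanujam's vanishing theorem, a special case of \cite[2.64]{KM98}.
  Then $H^1(T,\sO_T)$ injects into $H^1(\Sigma,\sO_\Sigma) \simeq
  H^1(B,\sO_B)$, a contradiction.

  \emph{Case $p=0$.} We first reduce to irreducible fibers. A component $E$ of
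  a reducible fiber has $E^2<0$. Hence $K_T \cdot E \geq -1$, with equality
  only for $(-1)$-curves. As $K_T$ has degree $-2$ on the fiber, the
  multiplicities of its $(-1)$-curves add up to at least two. As $\Sigma$ has
  degree one on the fiber, one of these curves misses $\Sigma$. Contracting it
  changes neither $\Sigma^2$ nor the numbers $w_i := P_i \cdot \Sigma \geq 0$.
  We may thus assume that all fibers are irreducible.

  Since $\sum \theta_i \geq 2$, we have $r \geq 2$. Number the sections so that
  $w_1 \leq w_2 \leq \cdots$. Each divisor $P_i - \Sigma$ is trivial on the
  generic fiber, hence numerically a multiple of a fiber. Thus $(P_1-\Sigma)
  \cdot (P_2-\Sigma) = 0$, and
  $$
  \Sigma^2 = w_1 + w_2 - P_1 \cdot P_2 \leq w_1 + w_2
  \leq \theta_1 w_1 + (2-\theta_1) w_2 \leq \sum \theta_i w_i.
  $$
  The last two inequalities use $\theta_1 \leq 1$ and $\sum \theta_i \geq 2$,
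  respectively.
\end{proof}

\subsection{Proof of Proposition~\ref*{prop:fol}}

Suppose that $(K_\sF+\Theta^\tr) \cdot H < 0$.

\smallskip
\noindent\emph{Step 1: the fibration.} As $K_\sF \cdot H<0$,
Lemma~\ref{lem:wronski} provides a first integral $\phi$. Choose a projective
resolution $\psi: Y \to Z$ on which $\phi$ is a morphism to $\bP^1$, and let
$g: Y \to B$ be the fibration given by Stein factorization. Let $F$ be a
general fiber and $p$ its genus.

Let $\Gamma$ be the sum of the strict transform of $\Theta$ and the reduced
$\psi$-exceptional divisor, and let $\Gamma^\hor$ be its horizontal part.
Because $(Z,\Theta)$ is log canonical, the coefficients of $\Gamma$ are at most
one, and $K_Y+\Gamma$ is the sum of the nef divisor $\psi^*(K_Z+\Theta)$ and an
effective divisor. Hence
\begin{equation}\label{eq:fiber}
  2p-2+\Gamma^\hor \cdot F = (K_Y+\Gamma) \cdot F \geq 0.
\end{equation}

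A general curve $C \in |H|$ is smooth and irreducible, and is not a component
of $\Theta$. It lies in the open set where $\sF$ is regular and $\psi$ is an
isomorphism, so we may view it as a curve in $Y$. It is horizontal because $C^2
> 0$. Since $g$ is constant on curves tangent to $\sF$, we have
$\psi_*\Gamma^\hor \leq \Theta^\tr$. Our assumption thus gives
\begin{equation}\label{eq:curve}
  \deg \sF|_C = -K_\sF \cdot H > \Gamma^\hor \cdot C \geq 0.
\end{equation}

\smallskip
\noindent\emph{Step 2: base change.} Choose a finite cover $\beta: B' \to C$ by
a smooth connected curve such that
\begin{enumerate}
\item[(a)] the line bundle $\beta^*(\sF|_C)$ has a non-zero global section, and
\item[(b)] the points of $\Gamma^\hor$ on the generic fiber of $g$ split into
  rational points over the field $\bC(B') \supset \bC(C) \supset \bC(B)$.
\end{enumerate}
Both conditions hold once $\bC(B')$ is large enough. For (a), let $e \neq 0$ be
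a rational section of $\sF|_C$. By \eqref{eq:curve}, $a e^m$ is regular for
some $m>0$ and $a \in \bC(C)^*$, and it suffices to adjoin $a^{1/m}$.

Let $T$ be the minimal resolution of the normalization of $Y \times_B B'$, with
projections $\tau: T \to Y$ and $h: T \to B'$. By (b),
$$
\tau^*\Gamma^\hor = \sum \theta_i P_i + (\text{effective vertical divisor}),
$$
where the $P_i$ are distinct sections of $h$, $0 < \theta_i \leq 1$, and $\sum
\theta_i = \Gamma^\hor \cdot F$. The map $\beta$ defines one more section
$\Sigma$, with $\tau|_\Sigma = \beta$. It differs from the $P_i$, since $C$ is
not a component of $\Gamma$.

\smallskip
\noindent\emph{Step 3: the normal bundle.} We claim that $N_\Sigma \simeq
\beta^*(\sF|_C)$. Around a point of $C$, choose an analytic bidisc $\bD \times
\bD$ with coordinates $(x,y)$ in which $\partial_y$ generates $\sF$. There, $g$
depends only on $x$. The preimage of the bidisc in $Y \times_B B'$ is therefore
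$(\bD \times_B B') \times \bD$, and its normalization is $R \times \bD$ for a
possibly disconnected Riemann surface $R$. This is smooth, and so it is an open
subset of $T$.

On $R \times \bD$, the field $\partial_y$ lies in $\ker dh$, and $d\tau$ sends
it to the generator $\partial_y$ of $\sF$. Since $h$ is a submersion along the
section $\Sigma$, it follows that $d\tau$ maps the line bundle $\ker
dh|_\Sigma \simeq N_\Sigma$ isomorphically onto $\beta^*(\sF|_C)$. This proves
the claim.

By the claim, (a) and \eqref{eq:fiber}, the hypotheses of
Lemma~\ref{lem:sections} hold. We obtain
$$
\deg\beta \cdot \deg \sF|_C = \Sigma^2 \leq \sum \theta_i \, P_i \cdot \Sigma
\leq \tau^*\Gamma^\hor \cdot \Sigma = \deg\beta \cdot (\Gamma^\hor \cdot C),
$$
which contradicts \eqref{eq:curve}. \qed

\section{Pluri-log forms and Viehweg--Zuo sheaves}\label{sec:forms}

We now prove Theorem~\ref{thm:degree}, first for one-forms and then in general.
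Write $\sE := \Omega^{[1]}_Z(\log \Delta)$. Divisors of forms are always
computed in $\sE$ and its symmetric powers.

\subsection{Proof of Theorem~\ref*{thm:degree} for one-forms}

Write $\alpha$ as the contraction of a rational two-form $\eta$ with a rational
vector field $\xi$, and let $\sF$ be the foliation spanned by $\xi$. Then
\begin{equation}\label{eq:conormal}
  \Div(\alpha) = \Div(\eta) + \Div(\xi) + \Delta^\inv
  \sim (K_Z+\Delta) - (K_\sF+\Delta^\tr),
\end{equation}
where $\Div(\eta)$ denotes the usual canonical divisor of $\eta$. To check this
at a general point of a prime divisor $P = \{x=0\}$, we may rescale so that
$\eta = dx \wedge dy$ and $\xi = a\partial_x + b\partial_y$, with $a$ and $b$
regular and not both divisible by $x$. Then
$$
\alpha = a\,dy - b\,dx = a\,dy - xb\,\frac{dx}{x}.
$$
If $P \subset \Delta$ and $x$ divides $a$, that is, if $P \subset \Delta^\inv$,
then $\ord_P(\alpha)=1$. Otherwise $\ord_P(\alpha)=0$. This proves
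\eqref{eq:conormal}.

For rational $\varepsilon>0$, the $\bQ$-divisor $\varepsilon H - (K_Z+\Delta)$
is ample. Take $m$ large and divisible, and let $G$ be $\frac1m$ times a
general member of $|m(\varepsilon H - K_Z - \Delta)|$. Set $\Theta := \Delta +
G$. By Bertini's theorem on a log resolution, $(Z,\Theta)$ is log canonical.
Also, $K_Z+\Theta \equiv \varepsilon H$ is nef, and $\Theta^\tr \leq \Delta^\tr
+ G$. Equation~\eqref{eq:conormal} and Proposition~\ref{prop:fol} now give
$$
\Div(\alpha) \cdot H = (K_Z+\Theta) \cdot H - (K_\sF+\Delta^\tr+G) \cdot H
\leq \varepsilon H^2.
$$
Letting $\varepsilon$ tend to zero proves the case $n=1$. \qed

\subsection{Proof of Theorem~\ref*{thm:degree} in general}

In a rational frame of $\sE$, the section $\alpha$ is a binary form over
$\bC(Z)$. Factor it as $\alpha = \ell_1 \cdots \ell_n$ over a finite Galois
extension, and let $\rho: Z' \to Z$ be the normalization of $Z$ in that
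extension. The $\ell_i$ are rational sections of $\rho^{[*]}\sE$. Gauss's
lemma, applied at each prime divisor of $Z'$, says that
$$
\rho^*\Div(\alpha) = \Div(\ell_1) + \dots + \Div(\ell_n).
$$
Suppose that $\Div(\alpha) \cdot H>0$. Then some factor $\ell$ has $d :=
\Div(\ell) \cdot \rho^*H > 0$. Rescaling $\ell$ does not change $d$, so we may
assume that one of its two coefficients is $1$.

Any Galois conjugate $\ell'$ of $\ell$ has the same degree $d$. If $\ell' \neq
\ell$, then $\ell \wedge \ell'$ is a non-zero rational section of
$\rho^{[*]}\sO_Z(K_Z+\Delta)$, with $\Div(\ell \wedge \ell') \geq \Div(\ell) +
\Div(\ell')$. This would give
$$
0 < 2d \leq \deg\rho \cdot (K_Z+\Delta) \cdot H \leq 0.
$$
Hence $\ell$ is Galois invariant. It is thus a rational section of $\sE$ whose
divisor has positive degree, contrary to the case $n=1$. \qed

\subsection{Viehweg--Zuo sheaves}

Theorem~\ref{thm:degree} will be used through the following consequence.

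\begin{cor}\label{cor:notnef}
  Let $S$ be a smooth projective surface and $D$ a reduced simple normal
  crossing divisor. Assume that for some $n>0$, the sheaf $\Sym^n
  \Omega^1_S(\log D)$ contains an invertible sheaf $\sA$ with $\kappa(\sA)>0$.
  Let $\lambda: S \to Z$ be a birational morphism to a normal projective
  surface, and $\Delta := \lambda_*D$. If $(Z,\Delta)$ is log canonical, then
  $-(K_Z+\Delta)$ is not nef.
\end{cor}

\begin{proof}
  Choose $m>0$ with $h^0(S,\sA^{\otimes m}) \geq 2$. Some non-zero section of
  $\sA^{\otimes m}$ vanishes at a point outside the exceptional locus of
  $\lambda$, hence along a curve that is not contracted. Its image $\alpha$ in
  $\Sym^{mn}\Omega^1_S(\log D)$ is non-zero and vanishes along the same curve.
  Since $\lambda$ is an isomorphism over the complement of a finite set,
  $\alpha$ defines a section of $\Sym^{[mn]}\Omega^1_Z(\log\Delta)$ whose
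  divisor is effective and non-zero. By Theorem~\ref{thm:degree},
  $-(K_Z+\Delta)$ cannot be nef.
\end{proof}

\section{Unwinding families along a section}\label{sec:unwind}

As Remark~\ref{rem:cartesian} shows, a family with constant moduli along the
fibers of a map need not be a pull-back. It becomes one on a suitable component
of an $\Isom$-scheme. We recall the following standard fact, which expresses
that the moduli stack is separated and Deligne--Mumford.

\begin{fact}[\cite{MM64, Vie95}]\label{fact:isom}
  For two smooth projective families $X$ and $X'$ of canonically polarized
  varieties over a variety $U$, the functor $\Isom_U(X,X')$ is represented by a
  scheme that is finite and unramified over $U$. \qed
\end{fact}

\begin{lem}\label{lem:unwind}
  Let $\pi: U \to V$ be a smooth morphism of varieties with connected fibers,
  where $V$ is a smooth curve, and let $\sigma: V \to U$ be a section. Let $X
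  \to U$ be a smooth projective family of canonically polarized varieties whose
  moduli map is constant on the fibers of $\pi$. After shrinking $V$, there is
  a finite \'etale cover $\gamma: \wt U \to U$ such that $\wt\pi := \pi \circ
  \gamma$ has geometrically connected fibers and $\gamma^*X \simeq
  \wt\pi^*(\sigma^*X)$.
\end{lem}

\begin{proof}
  The scheme $I := \Isom_U(X, \pi^*\sigma^*X)$ is finite and unramified over
  $U$. Its fiber over $u$ has length $\#\Aut(X_{\sigma(\pi(u))})$. This number
  depends only on $\pi(u)$, and it is constant on a dense open subset of $U$.
  After shrinking $V$, it is therefore constant on $U$. As $U$ is reduced, $I
  \to U$ is then flat, hence \'etale.

  The identity of $\sigma^*X$ lifts $\sigma$ to a map $V \to I$. Let $\wt U$ be
  the connected component of $I$ containing its image. It is smooth, hence
  irreducible. The generic fiber of $\wt U \to V$ is thus connected and has a
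  rational point, so it is geometrically connected. After shrinking $V$ again,
  so are all fibers. The required isomorphism is the restriction of the
  tautological one over $I$.
\end{proof}

\part{PROOF OF THEOREM~\ref*{thm:main}}

\section{Setup and notation}\label{sec:setup}

We first state the two results that the proof takes from the literature.

\begin{fact}[{\cite[Thm.~1.4(i)]{VZ02}}]\label{fact:VZ}
  Let $Y$ be a projective manifold, $E$ a reduced normal crossing divisor, and
  $f$ a smooth projective family of canonically polarized varieties over $Y
  \setminus E$ with $\Var(f)>0$. Then for some $n>0$, the sheaf $\Sym^n
  \Omega^1_Y(\log E)$ contains an invertible sheaf $\sA$ with $\kappa(\sA) \geq
  \Var(f)$. \qed
\end{fact}

\begin{fact}[{Minimal models and abundance, \cite{KM98, Fuj12}}]\label{fact:MMP}
  Let $S$ be a smooth projective surface and $D$ a reduced simple normal
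  crossing divisor. Every run of the minimal model program for $(S,D)$ ends
  with a birational morphism $\lambda: S \to Z$ such that $(Z,\Delta :=
  \lambda_*D)$ is projective and log canonical, and the following holds.
  \begin{enumerate}
  \item If $\kappa(K_S+D) = -\infty$, then either $Z$ has Picard number one and
    $-(K_Z+\Delta)$ is ample, or the program ends with a Mori fibration $Z \to
    B$ over a curve, on whose fibers $K_Z+\Delta$ has negative degree.
  \item If $\kappa(K_S+D) = 0$, then $K_Z+\Delta \equiv 0$.
  \item If $\kappa(K_S+D) = 1$, then a multiple of $K_Z+\Delta$ is the
    pull-back of an ample divisor under a fibration $Z \to B$, the Iitaka
    fibration. \qed
  \end{enumerate}
\end{fact}

From now on, assume the hypotheses of Theorem~\ref{thm:main}, and fix an
arbitrary run $\lambda: S \to Z$ of the minimal model program. By
Fact~\ref{fact:VZ} and Corollary~\ref{cor:notnef},
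\begin{equation}\label{eq:notnef}
  -(K_Z+\Delta) \text{ is not nef.}
\end{equation}

When the run ends with a fibration $Z \to B$, we write $\pi: S \to B$ for its
composition with $\lambda$, and $F$ for a general fiber of $\pi$. As $F$ misses
the exceptional locus of $\lambda$, we have $(K_S+D) \cdot F = (K_Z+\Delta)
\cdot \lambda(F) \leq 0$. Let $V \subset B$ be a dense open set over which
$\pi$ is smooth and $D$ is \'etale or empty. We shrink $V$ whenever necessary.

\begin{lem}\label{lem:factor}
  In this situation, $\mu$ factors through $\pi|_{S^\circ}: S^\circ \to
  \pi(S^\circ)$, and $\Var(f^\circ)=1$.
\end{lem}

\begin{proof}
  For a fiber $F_v$ over a point $v \in V$, the line bundle
  $\Omega^1_{F_v}(\log D|_{F_v})$ has degree $(K_S+D) \cdot F \leq 0$. None of
  its positive powers contains a line bundle of positive degree. By
  Fact~\ref{fact:VZ}, applied to the curve $F_v$, the map $\mu$ is constant on
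  $F_v \setminus D$. Hence $\mu = \nu \circ \pi$ for a rational map $\nu: B
  \dashrightarrow M$.

  The space $M$ is quasi-projective \cite{Vie95}, so $\nu$ extends to a
  morphism from $B$ to a projective closure of $M$. The equality $\mu = \nu
  \circ \pi$ then holds on all of $S^\circ$, and $\nu$ maps $\pi(S^\circ)$ into
  $M$. In particular, $0 < \Var(f^\circ) \leq 1$.
\end{proof}

\section{Proof in case \texorpdfstring{$\kappa(S^\circ)=-\infty$}{of negative
    Kodaira dimension}}

By \eqref{eq:notnef} and Fact~\ref{fact:MMP}(1), the program ends with a Mori
fibration over a curve, and Lemma~\ref{lem:factor} applies. Since $(K_S+D)
\cdot F<0$, we have $F \simeq \bP^1$ and $D \cdot F \leq 1$. By Tsen's theorem,
the generic fiber of $\pi$ is the projective line over $\bC(B)$. On it, $D$ is
empty or a single rational point. After shrinking $V$, we thus find an open set
$U \subset S^\circ$ isomorphic over $V$ to $V \times \bA^1$.

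Apply Lemma~\ref{lem:unwind} to the zero section. The fibers of $\wt\pi$ are
connected finite \'etale covers of $\bA^1$, so $\gamma$ has degree one. Hence
$X^\circ|_U$ is pulled back from $V$. \qed

\section{Proof that \texorpdfstring{$\kappa(S^\circ) \neq 0$}{the Kodaira
    dimension is not zero}}

If $\kappa(S^\circ)=0$, then $K_Z+\Delta \equiv 0$ by Fact~\ref{fact:MMP}(2).
This contradicts \eqref{eq:notnef}. \qed

\section{Proof in case \texorpdfstring{$\kappa(S^\circ)=1$}{of Kodaira
    dimension one}}\label{sec:k1}

Lemma~\ref{lem:factor} applies to the fibration of Fact~\ref{fact:MMP}(3). Set
$U := \pi^{-1}(V) \setminus D$. Since $(K_S+D) \cdot F=0$, adjunction leaves
two possibilities.

Suppose first that $F \simeq \bP^1$ and $D \cdot F=2$. By Tsen's theorem, the
generic fiber of $\pi$ has a rational point outside $D$, so $U \to V$ has a
section after shrinking $V$. Lemma~\ref{lem:unwind} gives a finite \'etale
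cover $\wt U \to U$ on which the family is pulled back from $\wt V := V$. The
geometric generic fiber of $U \to V$ is the multiplicative group. That of $\wt
U \to V$ is a connected finite \'etale cover of it, hence again isomorphic to
the multiplicative group. Both isomorphisms are defined over a finite extension
of $\bC(V)$. After shrinking $V$, both maps are therefore $\bC^*$-bundles.

Otherwise $F$ has genus one and $D \cdot F=0$, so that $U \to V$ is a smooth
elliptic fibration. Its generic fiber has a point over a finite extension of
$\bC(V)$. After shrinking $V$, there is thus a connected finite \'etale cover
$\wt V \to V$ such that $U \times_V \wt V \to \wt V$ has a section. Apply
Lemma~\ref{lem:unwind} to this morphism, and remove from $V$ the images of the
finitely many points that the lemma removes from $\wt V$. We obtain finite
\'etale maps $\wt U \to U \times_V \wt V \to U$ such that the family over $\wt
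U$ is pulled back from $\wt V$. The fibers of $\wt U \to \wt V$ are connected
finite \'etale covers of genus one curves, so this is again a smooth elliptic
fibration. Theorem~\ref{thm:main} is proved. \qed

\end{document}
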